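\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Large Fibers of Quadratic Maps Between Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{line, circle, quadratic map between spheres, eigenmap, normed pairing, entropy}

\begin{document}

\begin{abstract}
Maps that take lines to circles are governed by quadratic maps between spheres.
We prove that, for large $m$, every quadratic map $S^m\to S^n$ with
$n\le m(\log m)^{1/100}$ is constant on a great sphere of codimension $m^{o(1)}$.
For $n\le m$, the codimension is at most $2\log_2m+6$, which is optimal up to
the additive constant.
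It follows that quadratic harmonic maps between spheres need targets of
superlinear dimension.
It also follows that, in high dimensions, every rectifiable bundle of circles is
given by the Hurwitz--Radon formula, in which the Clifford relation is allowed
to fail by an operator of logarithmic rank.
\end{abstract}

\maketitle

\section*{Introduction}

A map $f:S^m\to S^n$ between unit spheres is {\em quadratic} if its
components are quadratic forms on $\R^{m+1}$.
It is an {\em eigenmap} if these forms are harmonic.
A {\em normed pairing} of size $[r,s,n]$ is a bilinear map
$g:\R^r\times\R^s\to\R^n$ with $|g(x,y)|=|x||y|$.
Its {\em Hopf map} $(2g(x,y),|x|^2-|y|^2)$ is a quadratic map $S^{r+s-1}\to S^n$.
A {\em rounding} is an analytic germ $(\R^m,0)\to(\R^n,0)$ that sends each line
through 0 into a circle.
Two roundings are {\em equivalent} if they send each such line into the same circle.

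The problem of describing roundings with invertible differential is known as
the problem of rectification of circles.
In dimensions 2 and 3, they reduce to M\"obius transformations
(Khovanskii \cite{Kh}, Izadi \cite{Iz}).
In dimension 4, they come from quaternions (Timorin \cite{T1}).
Under additional assumptions, they come from Clifford modules in all
dimensions \cite{T2}.
Timorin \cite{T} reduced the general problem to quadratic maps between spheres.

The pairs $(m,n)$ that admit a nonconstant quadratic map were found by
Yiu \cite{Y2}, after work of Wood \cite{W} and Lam \cite{L}.
Much less is known about the maps themselves.
Not all of them are Hopf maps.
For example, the gradients of Cartan's isoparametric cubics are eigenmaps
$S^m\to S^m$ for $m=4,7,13,25$.
The possible dimensions of eigenmaps are a standing question in the theory of
harmonic maps (see \cite{EL,To}).
Quadratic eigenmaps of $S^4$ and $S^7$ to themselves are studied in \cite{HMX,WXZ}.
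As far as we know, it was open whether $S^m$ has a quadratic eigenmap to itself
for infinitely many $m$.

We show that, in high dimensions, a quadratic map with a small target must be
constant on a very large great sphere.
Our main result is the following.

\begin{thm}
\label{main}
Let $m$ be sufficiently large, and let $f:S^m\to S^n$ be a quadratic map with
$n\le m(\log m)^{1/100}$.
Then $f$ is constant on a great sphere of codimension
$$
r\le 2^{5(\log_2m)^{3/4}}.
$$
If $n\le m+\sqrt m$, then $r\le 2\log_2m+6$.
\end{thm}

The last bound is sharp up to the additive constant.
Let $m=2^{4j+3}$ with $j\ge1$, and let $r=2\log_2m+2$.
A Hurwitz--Radon pairing of size $[r,m,m]$ restricts to a pairing of size
$[r,m+1-r,m]$.
The largest fiber of the Hopf map $S^m\to S^m$ of this pairing has codimension $r$.

The essential case of Theorem \ref{main} concerns eigenmaps.

\begin{thm}
\label{eigen}
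If $m$ is sufficiently large, then every quadratic eigenmap $S^m\to S^n$ has
$n>m(\log m)^{1/100}$.
In particular, only finitely many spheres have a quadratic eigenmap to a sphere
of the same or smaller dimension.
\end{thm}

By Theorem \ref{main}, the same inequality holds for every embedding of
$\R{\rm P}^m$ into $S^n$ by quadratic forms.
For the rectification of circles, we obtain a normal form.

\begin{thm}
\label{round}
Let $m$ be sufficiently large, and let $\Phi:(\R^m,0)\to(\R^m,0)$ be a rounding
with invertible differential.
After a linear transformation of the source and a M\"obius transformation of the
target, $\Phi$ is equivalent to
$$
x\mapsto\frac{x+\Gamma(x)x}{1+q(x)}.
$$
Here $q$ is a nonnegative quadratic form of rank $k\le2\log_2m+5$.
The operator $\Gamma(x)$ is linear in $x$ and vanishes for $x\in\ker q$.
For every $x$, the operator $\Gamma(x)^2+q(x)$ has rank at most $2k$.
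\end{thm}

The roundings that come from Clifford modules have this form with
$\Gamma(x)^2+q(x)=0$.
We do not classify the possible corrections of small rank, and we do not treat
small dimensions.
Nor do we find the true order of the least $n$ in Theorem \ref{eigen}.

The closest earlier results are the lower bounds in the Hurwitz problem.
A superlinear bound for pairings with integer coefficients was proved in \cite{HWY}.
Recently, Liu and Sra obtained lower bounds without this restriction
from OpenAI's Euclidean pricing theorem (see \cite{Raz}).
Such bounds apply to a quadratic map only if it is already known to have a large
fiber, since a pairing of large size comes from such a fiber.
Our contribution is the existence of this fiber.
Theorem \ref{eigen} is proved without the pricing theorem.
We use that theorem only in Section 5, to show that a fiber of half the dimension
has almost the full dimension.

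The paper is organized in the following way.
In Section 1, we show that an eigenmap with a small target gives a family of
matrices with a large invariant of degree 6.
We then state an inverse theorem for this invariant (Theorem \ref{inverse}),
which implies Theorem \ref{eigen}.
The model for the inverse theorem is the family of diagonal matrix units.
Its proof recovers a ``diagonal index'' from an arbitrary family.
In Section 2, we build a tensor that holds twelve approximate copies of this
index.
In Section 3, we make exponentially many copies at a linear cost in entropy.
In Section 4, we locate the index by measuring some of the copies.
Section 5 contains the proofs of Theorems \ref{main} and \ref{round}.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms.
The letter $C$ denotes positive absolute constants, which may change from line to line.

\section{Fibers and eigenmaps}

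Put $d=m+1$ and $N=n+1$.
Write the components of a quadratic map $f$ as $\<P_\alpha x,x\>$, where
$P_1,\dots,P_N$ are symmetric $d\times d$ matrices.
Thus
\begin{equation}
\label{quartic}
\sum_\alpha\<P_\alpha x,x\>^2=|x|^4.
\end{equation}
For $e\in S^n$, put $P_e=\sum e_\alpha P_\alpha$.
Then $\|P_e\|\le1$, and $f^{-1}(e)$ is the unit sphere of the subspace
$K_e=\ker(1-P_e)$.
The next statement is well known \cite{L,Y1}.

\begin{prop}
\label{hidden}
If $\dim K_e=s$ and $0<s<d$, then there is a normed pairing of size $[d-s,s,n]$.
\end{prop}

\begin{proof}
Let $f(x,y)$ be the polarization of $f$.
Take $x\perp K_e$ and $y\in K_e$.
Then $f(y)=|y|^2e$ and $f(x,y)\perp e$.
The terms of bidegree $(2,2)$ in $|f(x+y)|^2=|x+y|^4$ give
$2|f(x,y)|^2=\<(1-P_e)x,x\>|y|^2$.
The form $1-P_e$ is positive definite on $K_e^\perp$.
\end{proof}

A map without a large fiber can be balanced, as in the Kempf--Ness theorem.

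\begin{prop}
\label{balance}
If $\dim K_e<d/2$ for all $e$, then there is a quadratic eigenmap $S^m\to S^n$.
\end{prop}

\begin{proof}
By compactness, there is $\eta\in(0,1)$ such that more than half of the eigenvalues
of every $P_e$ are at most $1-\eta$.
For a point $w=(\cosh t,e\sinh t)$ of the hyperboloid, $t\ge0$, put
$Q_w=\cosh t-P_e\sinh t$.
An eigenvalue $\lambda$ of $P_e$ gives an eigenvalue of $Q_w$ that is at least
$\exp(-t)$ and at least $\frac12(1-\lambda)\exp t$.
Hence $\det Q_w\ge(\eta/2)^d\exp t$, and $\det Q_w$ attains a minimum.

The map $x\mapsto(|x|^2,f(x))$ takes values in the light cone.
Compose it with a Lorentz transformation that moves the minimum point to $(1,0)$.
We obtain quadratic forms with $Q_0^2=Q_1^2+\dots+Q_N^2$ and $Q_0>0$.
The minimum condition says that $\tr(Q_0^{-1}Q_\alpha)=0$ for $\alpha\ge1$.
Take $Q_0$ as the new Euclidean structure.
\end{proof}

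For a family of symmetric matrices $P=(P_\alpha)$, put
$$
I(P)=\sum_{\alpha,\beta,\gamma}\tr(P_\alpha P_\beta P_\gamma P_\alpha P_\beta P_\gamma).
$$

\begin{prop}
\label{sextic}
For an eigenmap with $d\ge2$, we have $\sum P_\alpha^2=(d+2)/2$ and
$$
-I(P)\ge\frac{d^6}{32N^2}-\frac52d^3.
$$
\end{prop}

\begin{proof}
Polarize (\ref{quartic}) and contract the result with a symmetric matrix $S$:
\begin{equation}
\label{polar}
\sum_\alpha\tr(P_\alpha S)P_\alpha+2\sum_\alpha P_\alpha SP_\alpha=\tr S+2S.
\end{equation}
For $S=1$, this gives $\sum P_\alpha^2=a$, where $a=(d+2)/2$.
Choose coordinates in $\R^N$ so that $\tr P_\alpha P_\beta=t_\alpha\delta_{\alpha\beta}$.
Then $0\le t_\alpha\le d$ and $\sum t_\alpha=ad$.
For $S=P_\beta$, we get $\sum_\alpha P_\alpha P_\beta P_\alpha=(1-t_\beta/2)P_\beta$.

Identity (\ref{polar}) also implies that
$2\sum_\alpha\tr(SP_\alpha SP_\alpha)\le(\tr S)^2+2\tr S^2$.
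Put $S=P_\beta P_\gamma+P_\gamma P_\beta$ and sum over $\beta$ and $\gamma$:
$$
4I(P)+4\sum t_\alpha(1-t_\alpha/2)^2\le
4\sum t_\alpha^2+4a^2d+4\sum t_\alpha(1-t_\alpha/2).
$$
This simplifies to $4I(P)\le-\sum t_\alpha^3+6\sum t_\alpha^2+4a^2d$.
It remains to note that $d/2\le a\le d$, that $\sum t_\alpha^2\le d^3$, and that
$\sum t_\alpha^3\ge(ad)^3/N^2$.
\end{proof}

The following theorem is proved in Sections 2--4.

\begin{thm}
\label{inverse}
Let $d\ge100$ and $L\ge2$.
Let $p=(p_\alpha)$ be a finite family of real symmetric $d\times d$ matrices such that
$$
\sum p_\alpha^2\le1,\qquad
\Big\|\sum e_\alpha p_\alpha\Big\|_2\le|e|\ \text{ for all }e,\qquad
|I(p)|\ge d/L.
$$
Then
$$
\eps:=\max_{|e|=1}\Big\|\sum e_\alpha p_\alpha\Big\|\ge
\exp\big(-CL^{40}(\log\log d)^2\big).
$$
\end{thm}

The diagonal matrix units have $I(p)=d$ and $\eps=1$.
In quantum information theory, $I(p)$ is known as the third moment of the partial
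transpose.
Nezami and Walter \cite{NW} used it to count the diagonal (GHZ) factors of
stabilizer states.
Theorem \ref{inverse} assumes no algebraic structure of this kind.

\begin{proof}[Proof of Theorem \ref{eigen}]
Suppose that $n\le m(\log m)^{1/100}$, and put $p_\alpha=P_\alpha/\sqrt d$.
By Proposition \ref{sextic}, for large $d$ this family satisfies the assumptions of
Theorem \ref{inverse} with $L=200(\log d)^{1/50}$.
Hence $\eps\ge\exp(-C(\log d)^{4/5}(\log\log d)^2)$.
But $\|P_e\|\le1$ gives $\eps\le d^{-1/2}$.
This is a contradiction for large $d$.
\end{proof}

\section{A ring of tensors}

In Sections 2--4, we fix a family $p$ as in Theorem \ref{inverse} and put
$$
\Lambda=L^{20},\qquad \delta=\Lambda\log\log d.
$$

Call a finite family of real matrices $(A_\mu)$ {\em contractive} if
$\sum A_\mu^TA_\mu\le1$ and $\sum A_\mu A_\mu^T\le1$.
Call it {\em tame} if also $\|\sum c_\mu A_\mu\|_2\le|c|$ for all $c$.
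Tameness is symmetric in the three indices of the tensor $(A_\mu)_{ij}$.
It means that the linear map from any one index to the other two has norm at most 1.
The family $p$ is tame.
If the matrices of a contractive family have $d$ rows or $d$ columns, then
$\sum\|A_\mu\|_2^2\le d$.

\begin{lemma}
\label{tame}
Let $(A_\mu)$ and $(B_\nu)$ be contractive families.

{\rm(a)} For any complex matrix $c$, we have
$\|\sum c_{\mu\nu}A_\mu\otimes B_\nu\|\le\|c\|$.

{\rm(b)} The family of products $(A_\mu B_\nu)$, when defined, is contractive.
It is tame if both families are tame.

{\rm(c)} Regard $\sum A_\mu\otimes B_\mu$ as a matrix whose rows correspond to the
entries of $A$ and whose columns correspond to the entries of $B$.
Its trace norm is at most $(\sum\|A_\mu\|_2^2)^{1/2}(\sum\|B_\mu\|_2^2)^{1/2}$.
\end{lemma}

\begin{proof}
The operator in (a) is the product of the row $(A_\mu\otimes1)$, the matrix $c$,
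and the column $(1\otimes B_\nu)$.
In (b), contractivity is clear.
The map from $(\mu,\nu)$ to $(i,k)$ defined by $(A_\mu B_\nu)_{ik}$ equals
$\sum_jA'_j\otimes B'_j$, where $(A'_j)_{i\mu}=(A_\mu)_{ij}$ and
$(B'_j)_{k\nu}=(B_\nu)_{jk}$.
For tame families, its norm is at most 1 by (a).
Part (c) is the inequality $\|XY\|_1\le\|X\|_2\|Y\|_2$.
\end{proof}

Consider the operator
$$
T=\sum_{\alpha,\beta}p_\alpha p_\beta\otimes p_\beta p_\alpha
$$
on $\R^d\otimes\R^d$.
It is symmetric and commutes with the interchange of the factors.
Define matrices $M_{ij}$ by $(M_{ij})_{kl}=T_{ij,kl}$, and matrices $q_a$ by
$(q_a)_{i\alpha}=(p_\alpha)_{ia}$.
The family $(q_a)$ is tame.
The key property of $T$ is that it splits in two ways:
\begin{equation}
\label{split}
T_{ij,kl}=\sum_{\alpha,\beta}(p_\alpha p_\beta)_{ik}(p_\beta p_\alpha)_{jl}
=\sum_{a,b}(q_aq_b^T)_{il}(q_bq_a^T)_{jk}.
\end{equation}
All four families of products here are tame by Lemma \ref{tame}(b).

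\begin{lemma}
\label{T}
{\rm(a)} We have $\|T\|\le1$.
The map from any one index of $T$ to the other three has norm at most 1.
In particular, $(M_{ij})$ is tame and $\|T\|_2^2\le d$.

{\rm(b)} For unit vectors $v,w\in\C^d$, we have $|T(v\otimes w)|^2\le2\eps^2$.

{\rm(c)} We have $\tr T^4\ge d/L^4$.
\end{lemma}

\begin{proof}
(a) The first claim follows from Lemma \ref{tame}(a).
By (\ref{split}), the map from $i$ to $(k,j,l)$ is a composition of contractions
$i\to(k,\alpha,\beta)\to(k,j,l)$.
The other indices are treated in the same way.

(b) Put $\xi_{a\beta}=(p_\beta v)_a$ and $c_{\alpha b}=(p_\alpha w)_b$.
Then $|\xi|\le1$.
Splitting $w$ into its real and imaginary parts gives $\|c\|\le\sqrt2\,\eps$.
Since $T(v\otimes w)=(\sum c_{\alpha b}\,p_\alpha\otimes q_b)\xi$,
Lemma \ref{tame}(a) applies.

(c) Regard each $p_\gamma$ as a vector of $\R^d\otimes\R^d$, and let $\Psi$ be the
operator $X\mapsto\sum\<X,p_\gamma\>p_\gamma$.
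Then $0\le\Psi\le1$, $\tr\Psi\le d$ and $\tr T\Psi=I(p)$.
By H\"older's inequality, $d/L\le\|T\|_4\,d^{3/4}$.
\end{proof}

Now close six copies of $T$ into a ring:
$$
\tau_{i_1j_1\dots i_6j_6}=\tr(M_{i_1j_1}M_{i_2j_2}\cdots M_{i_6j_6}).
$$
We call the twelve tensor factors of $\tau$ its {\em legs}.
They form cyclically ordered pairs $G_1,\dots,G_6$.
For a pair $G$, let $\tau_G$ be $\tau$ regarded as a map from $G$ to the other ten legs.

\begin{prop}
\label{ring}
{\rm(a)} The Euclidean norm of $\tau$ satisfies $|\tau|^2\ge d/\Lambda$.

{\rm(b)} We have $\tau_G=\tau'T$, where $\|\tau'\|\le1$ and $\|\tau'\|_2^2\le d$.
Hence $\|\tau_G\|\le1$ and $\|\tau_G\|_1\le d$.
The map from any leg of $\tau$ to the other eleven has norm at most 1.

{\rm(c)} Let $G_{c-1}=\{z,z'\}$ and $G_c=\{y,y'\}$, with the legs of each pair
taken in any order.
Then $\tau_{G_c}=\sum X_\mu\otimes Y_\mu$ for some contractive families, where
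$X_\mu$ maps $y$ to $z$, and $Y_\mu$ maps $y'$ to the remaining nine legs.
\end{prop}

\begin{proof}
(a) We have $|\tau|^2=\tr E^6$, where $E=\sum M_{ij}\otimes M_{ij}$.
The matrix $E$ is symmetric, because $M_{ij}^T=M_{ji}$.
Its entries are $E_{kk',ll'}=(T^2)_{kl,k'l'}$.
Thus $\tr E^2=\tr T^4\ge d/L^4$.
By (\ref{split}) and Lemma \ref{tame}(b,c), $\|E\|_1\le d$.
H\"older's inequality gives $\tr E^6\ge(\tr E^2)^5/\|E\|_1^4\ge d/\Lambda$.

(b) The products of five matrices $M_{ij}$ form a tame family.
Let $\tau'$ be this family, regarded as a map from the two matrix indices to the
ten legs.
The remaining claims follow from Lemma \ref{T}(a).

(c) Denote an index by the same letter as its leg.
Let $b$ be the summation index shared by the factors of the ring at $G_{c-1}$ and
$G_c$, and let $k$ and $l$ be their other summation indices.
By (\ref{split}), these two factors can be written as
$$
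\sum_\mu(A_\mu)_{zb}(B_\mu)_{z'k},\qquad
\sum_\nu(A'_\nu)_{yb}(B'_\nu)_{y'l},
$$
with four tame families.
Let $(D_\lambda)$ be the tame family of products of the other four factors.
Put
$$
X_{\mu\nu}=A_\mu(A'_\nu)^T,\qquad
(Y_{\mu\nu})_{z'\lambda,\,y'}=(B'_\nu D_\lambda B_\mu^T)_{y'z'}.
$$
By Lemma \ref{tame}(b), the family $X$ is contractive and
$\sum Y_{\mu\nu}^TY_{\mu\nu}\le1$.
The inequality $\sum Y_{\mu\nu}Y_{\mu\nu}^T\le1$ says that $Y$ is a contraction from
$(y',\nu,\mu)$ to $(\lambda,z')$.
This map is the composition
$$
(y',\nu,\mu)\to(l,\mu)\to(l,k,z')\to(\lambda,z')
$$
of the contractions defined by $B'$, $B$ and $D$.
\end{proof}

\section{Entropy and a tree of rings}

From now on, each leg is a copy of $\C^d$.
A {\em state} on a set of legs is a nonnegative operator $\rho$ of trace 1.
A nonzero tensor defines a state, namely the orthogonal projection onto it.
For a subset $X$ of legs, $\rho_X$ is the partial trace of $\rho$ over the other legs.
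Put $H(X)=-\tr\rho_X\log\rho_X$ and $H(X|Y)=H(XY)-H(Y)$.

We use standard facts about entropy and operator functions (see \cite{Car}).
For disjoint $X,Y,Z$, strong subadditivity and weak monotonicity state that
\begin{equation}
\label{ssa}
H(X|YZ)\le H(X|Y),\qquad H(X|Y)+H(X|Z)\ge0.
\end{equation}
The entropy of a convex combination of $k$ states exceeds their mean entropy by a
number between $0$ and $\log k$.

\begin{lemma}
\label{triangle}
For four distinct legs, $H(x|z)\le H(x|y)+H(y|z)+H(y|w)$.
\end{lemma}

\begin{proof}
We have $H(x|z)=H(x|yz)+H(y|z)-H(y|xz)$.
Apply (\ref{ssa}).
\end{proof}

\begin{lemma}
\label{tail}
Let $\psi$ be a real matrix with $d^2$ rows and $\|\psi\|_2^2\ge d/\Lambda$.
Suppose that for every $k\ge1$ there is $\psi_k$ with
$\|\psi-\psi_k\|_2^2\le d/k$ and $\|\psi_k\|_1\le6^kd$.
Then the state $\psi\psi^T/\|\psi\|_2^2$ has entropy at most $\log d+C\delta$.
\end{lemma}

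\begin{proof}
The squares of the singular values of $\psi_k$ after the $72^kd$ largest ones sum
to at most $\|\psi_k\|_1^2/(72^kd)\le d/k$.
Hence the corresponding sum for $\psi$ is at most $4d/k$.

Arrange the eigenvalues of the state in decreasing order, and choose an index $i$
at random with these probabilities.
Let $\kappa\ge1$ be the least integer with $i\le72^\kappa d$.
Then $\kappa\le\log d$, and the probability that $\kappa>k$ is at most $4\Lambda/k$.
Thus $\E\kappa\le C\delta$.
The entropy of $i$ is at most $\log\log d+\E\log(72^\kappa d)$.
\end{proof}

For a pair $G=G_c$, take a polar decomposition $\tau_G=U_c(\tau_G^T\tau_G)^{1/2}$.
Here $U_c$ is a real isometry from two legs to ten legs.
If we apply $U_c$ to the pair $G$ of $\tau$, we get the tensor
$$
\psi=\tau_GU_c^T=(\tau_G\tau_G^T)^{1/2}.
$$
It has ten old legs $z$ and ten new legs $z^*$.
This doubling is the canonical purification, and $H(zz^*)$ is the reflected entropy
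of \cite{DF}.

\begin{prop}
\label{close}
In the state $\tau$, any two distinct legs satisfy $H(x|y)\le C\delta$.
In the state $\psi$, any $z\in G_{c-1}$ satisfies $H(z|z^*)\le C\delta$.
\end{prop}

\begin{proof}
By Proposition \ref{ring}(a,b), each leg has $\|\rho_x\|\le\Lambda/d$.
Hence $H(x)\ge\log d-\log\Lambda$, both in $\tau$ and in $\psi$.

Let $x$ and $y$ belong to adjacent pairs.
Regard $\tau$ as a matrix with rows indexed by these two legs.
By Proposition \ref{ring}(c) and Lemma \ref{tame}(c), its trace norm is at most $d$.
Lemma \ref{tail} gives $H(xy)\le\log d+C\delta$.
This proves the first claim for legs in adjacent pairs.
Any two legs are joined by at most three such steps, and each leg has four
neighbors.
So the general case follows from Lemma \ref{triangle}.

Next, regard operators on the ten legs as matrices with rows indexed by $(z,z^*)$.
By Proposition \ref{ring}(c), for $j\ge1$ we have
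$$
(\tau_G\tau_G^T)^j=\sum X_{\mu_1}X_{\mu_2}^T\cdots X_{\mu_{2j}}^T\otimes
Y_{\mu_1}Y_{\mu_2}^T\cdots Y_{\mu_{2j}}^T.
$$
By contractivity, the squared Hilbert--Schmidt norms of the products of $Y$'s sum to
at most $\sum\|Y_\mu\|_2^2\le d$.
The same holds for $X$.
So the corresponding matrix has trace norm at most $d$.

We approximate the square root by means of the Fourier series
$$
|\sin\varphi|=\frac4\pi\sum_{j\ge1}\frac{1-\cos2j\varphi}{4j^2-1}.
$$
Put $s=|\sin\varphi|$.
Then $1-\cos2j\varphi$ is a polynomial in $s^2$ without constant term.
The absolute values of its coefficients sum to at most $6^j$, by the Chebyshev
recursion.
So the $k$-th partial sum is a polynomial $g_k(s^2)$ without constant term,
whose coefficients have absolute sum at most $6^k$.
Moreover, $0\le s-g_k(s^2)\le\min(s,1/k)$ for $0\le s\le1$.

Put $\psi_k=g_k(\tau_G\tau_G^T)$.
With rows indexed by $(z,z^*)$, its trace norm is at most $6^kd$.
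Since $\|\tau_G\|\le1$, we also have $\|\psi-\psi_k\|_2^2\le\|\tau_G\|_1/k\le d/k$.
Lemma \ref{tail} now gives $H(zz^*)\le\log d+C\delta$.
\end{proof}

Let $\ell,\ell'$ be the legs of $G_1$, and let $\ell''$ be a leg of $G_3$.

\begin{prop}
\label{tree}
For every $h\ge1$, the state of $\ell,\ell',\ell''$ in $\tau$ extends to a state with
$2^h$ additional legs.
This state is invariant under permutations of the additional legs, and each
additional leg $x$ satisfies
$$
H(\ell|x)\le Ch\delta,\qquad H(\ell'|x)\le Ch\delta.
$$
\end{prop}

\begin{proof}
Regard $\tau$ as the root of a tree.
Apply $U_2$, $U_4$ and $U_6$ to the pairs $G_2$, $G_4$ and $G_6$.
Each isometry creates a child with three odd pairs and two even pairs.
Apply the appropriate $U_c$ to each new even pair, and continue for $h$ generations.
The legs of odd pairs are never touched again.

When a vertex is created, its ten legs have the same joint state as the
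corresponding ten legs of $\tau$.
This follows by induction, since the state of these legs depends only on the state of
the pair to which $U_c$ is applied.
For the same reason, the odd legs of a vertex and of its child have the same joint
state as in $\psi$.

Thus Proposition \ref{close} applies to any two odd legs of one vertex.
It also applies to one couple $z,z^*$ on each edge of the tree.
An odd leg $x$ of the last generation is joined to $\ell$ by a chain of at most
$2h+1$ such steps.
Each vertex has six odd legs, so the auxiliary leg $w$ in Lemma \ref{triangle} is
always available.
We get $H(\ell|x)\le Ch\delta$, and similarly for $\ell'$.

Keep $\ell,\ell',\ell''$ and $2^h$ odd legs of the last generation.
Average the state over all permutations of the latter.
The new state of $\ell x$ is a convex combination of $2^h$ old ones.
So the bound for $H(\ell|x)$ increases by at most $h\log2$.
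\end{proof}

\section{Localization}

We will decompose the state of $\ell\ell'$ so that the state of $\ell$ acquires a
large eigenvalue.
The next lemma shows that this is enough.

\begin{lemma}
\label{decomp}
Suppose that the state of $\ell\ell'$ in $\tau$ is an average
$\E\rho^\omega_{\ell\ell'}$ of finitely many states.
Then $\E\|\rho^\omega_\ell\|\le2\Lambda\eps^2$.
\end{lemma}

\begin{proof}
By Proposition \ref{ring}(b), the given state equals $S^TS$, where $S=\tau'T/|\tau|$.
The terms of the average can be written as $S^TE_\omega S$, with $E_\omega\ge0$ and
$\sum E_\omega\le1$.
So they have the form $TW_\omega T$, where $W_\omega\ge0$ and
$\sum\tr W_\omega\le\|\tau'\|_2^2/|\tau|^2\le\Lambda$.
For a unit vector $v$, Lemma \ref{T}(b) gives $\|T(vv^*\otimes1)T\|\le2\eps^2$.
Hence the partial trace of $TW_\omega T$ over $\ell'$ has norm at most
$2\eps^2\tr W_\omega$.
\end{proof}

For a state on two sets of legs $A$ and $B$, put
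$$
\theta(\rho_{AB})=\max\big|\tr[(\rho_{AB}-\rho_A\otimes\rho_B)(X\otimes Y)]\big|,
$$
where $X$ and $Y$ range over Hermitian contractions.
The maximum is attained on involutions.
The following inequality is the heart of the proof.

\begin{prop}
\label{key}
Let $\Pi$ be an operator on $\ell\ell'$ with $0<\Pi\le1$, whose two partial traces are
at most 1.
Let $\rho$ be any state on $\ell\ell'AB$, where $A$ and $B$ have dimension $D\ge100$.
Then, for $0<\gamma\le1/2$,
\begin{multline*}
\log\big(\|\rho_\ell\|^\gamma+8\theta(\rho_{AB})\big)\ge
H(\ell\ell'|AB)+3\tr\rho\log\Pi-C\\
-(\tfrac12+\gamma)\big(H(\ell|A)+H(\ell'|B)+2\log\log D\big).
\end{multline*}
\end{prop}

\begin{proof}
{\em Step 1.}
We construct a substitute for the conditional probability of $\ell$ given $A$,
by the pinching method of \cite{Ha}.
Replace each eigenvalue $\lambda$ of $\rho_A$ by the least power of 2 that is not
smaller than $\max(\lambda,1/D)$.
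This gives an operator $\sigma\ge\rho_A$ with $\tr\sigma\le4$.
It has $\nu\le\log_2D+1$ distinct eigenvalues.
Let $\bar\rho$ be the block diagonal part of $\rho_{\ell A}$ with respect to the
eigenspaces of $\sigma$.
It has the same partial traces as $\rho_{\ell A}$.
It is an average of $\nu$ unitary conjugates of $\rho_{\ell A}$, so its entropy is at
most $H(\ell A)+\log\nu$.

Put $R=\frac12(\bar\rho\,\sigma^{-1}+1/d)$.
This operator is positive definite and block diagonal.
Using $\rho_A\le\sigma$ and $-\tr\rho_A\log\sigma\ge H(A)-\log4$, we obtain
\begin{gather*}
\tr_\ell R\le1,\qquad \tr_A(\rho_AR)\le\tfrac12(\rho_\ell+1/d),\\
\tr\rho\log R\ge-H(\ell|A)-\log\log D-C.
\end{gather*}

{\em Step 2.}
We claim that $R\le\Pi^{-1}$ on $\ell\ell'A$.
This is the operator form of weak monotonicity from \cite{LKH}; here is a proof.
Let $X_{ij}$ and $Y_{ij}$ be the blocks of $R^{1/2}$ and $\Pi^{1/2}$ in a basis of
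$\ell$.
They act on $A$ and on $\ell'$, respectively, so they commute with each other.
We have $\sum X_{ij}^*X_{ij}=\tr_\ell R\le1$ and $\sum Y_{ij}Y_{ij}^*=\tr_\ell\Pi\le1$.
By the Cauchy--Schwarz inequality,
$$
|\<\xi,R^{1/2}\Pi^{1/2}\eta\>|=
\Big|\sum_{i,j,k}\<Y_{jk}^*\xi_i,X_{ij}\eta_k\>\Big|\le|\xi||\eta|.
$$
This proves the claim.
Since the logarithm is operator monotone, $\log(1+R)\le\log2-\log\Pi$.

Put $\tilde R=R(1+R)^{-1}$ and $O=\tilde R^{1/2+\gamma}$.
Since $\tilde R\le1$ and $\tilde R\le R$, we have $\tr_\ell O^2\le1$.
Moreover,
\begin{equation}
\label{logO}
\tr\rho\log O\ge-(\tfrac12+\gamma)\big(H(\ell|A)+\log\log D\big)+\tr\rho\log\Pi-C.
\end{equation}
Put $u=\tr_A(\rho_AO)$ and $w=\tr_A(\rho_A\tilde R)$.
By Step 1, $\tr w\le1$ and $\|w\|\le\|\rho_\ell\|$.
The operator Jensen inequality gives $0\le u\le w^{1/2+\gamma}$.
Hence $\|u\|_2\le\|\rho_\ell\|^\gamma$.
Define $O'$ and $u'$ in the same way from $\ell'$ and $B$.
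In particular, $\|u'\|_2\le1$.

{\em Step 3.}
We estimate the number
$$
Z=\tr[(\rho_{AB}\otimes\Pi)(O\otimes O')]
$$
in two ways.
The Golden--Thompson inequality and the Gibbs variational principle give
$$
\log Z\ge H(\ell\ell'AB)+\tr\rho\log(\rho_{AB}\otimes\Pi)+\tr\rho\log(O\otimes O').
$$
By (\ref{logO}), this is at least the right-hand side of the proposition.

By the Cauchy--Schwarz inequality and the assumption on partial traces,
$|\tr\Pi(X\otimes Y)|\le\|X\|_2\|Y\|_2$ for Hermitian $X$ and $Y$.
If we replace $\rho_{AB}$ by $\rho_A\otimes\rho_B$ in $Z$, we therefore get
$\tr\Pi(u\otimes u')\le\|\rho_\ell\|^\gamma$.

To bound the difference, write $\Pi=\sum\lambda_iE_i\otimes F_i$.
Here $(E_i)$ and $(F_i)$ are orthonormal bases of Hermitian matrices, and
$0\le\lambda_i\le1$.
Put $X_i=\lambda_i\tr_\ell(E_iO)$ and $Y_i=\tr_{\ell'}(F_iO')$.
These operators are Hermitian, $\sum X_i^2\le\tr_\ell O^2\le1$, and $\sum Y_i^2\le1$.
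The difference equals $\sum\beta(X_i,Y_i)$, where
$\beta(X,Y)=\tr[(\rho_{AB}-\rho_A\otimes\rho_B)(X\otimes Y)]$.
The noncommutative Grothendieck inequality \cite{Haa} states that such a sum has
absolute value at most $2\|\beta\|$, for any bilinear form $\beta$ on a product of two
$C^*$-algebras.
Splitting $X$ and $Y$ into Hermitian parts gives $\|\beta\|\le4\theta(\rho_{AB})$.
Thus $Z\le\|\rho_\ell\|^\gamma+8\theta(\rho_{AB})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Let $k\ge1$ be an integer, to be chosen later.
The constants $C$ below do not depend on $k$.
Take the state from Proposition \ref{tree} with $h=6k$.
Divide its additional legs into $2^{5k}$ blocks $B_0,B_1,\dots$ of $2^k$ legs each.

First we make two blocks almost uncorrelated, by the conditioning argument of
Brand\~ao and Harrow \cite{BH}.
To {\em measure} a Hermitian involution on a block means to compress the state to one
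of its two eigenspaces and to normalize.
The eigenspace is chosen at random, with probability equal to the trace of the
compression.
Measure the blocks $B_1,B_2,\dots$ in turn.
At step $i$, let $\theta_i$ be the value of $\theta$ for the current state of $B_0B_i$,
and measure an involution on $B_i$ at which it is attained.

By Pinsker's inequality, step $i$ decreases the expected entropy of $B_0$ by at least
$\frac12\E\theta_i^2$.
This entropy always lies between $0$ and $2^k\log d$.
So there is $i$ with
\begin{equation}
\label{pin}
\E\theta_i\le2\cdot4^{-k}\sqrt{\log d}.
\end{equation}
Stop before step $i$, and let $\rho^\omega$ be the resulting random state.
It is invariant under permutations of the legs of $B_0\cup B_i$.
On the unmeasured legs, its average is the original state.

Write $\bar H$ for the expected entropies of $\rho^\omega$.
By concavity of conditional entropy, $\bar H(X|Y)\le H(X|Y)$ for unmeasured $X$ and $Y$.
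For $0\le j\le k+1$, take any set $X$ of $2^j$ legs in $B_0\cup B_i$ and put
$$
a_j=\bar H(\ell|X)+\bar H(\ell'|X).
$$
By (\ref{ssa}), the sequence $a_j$ does not increase.
By Proposition \ref{tree}, $a_0\le Ck\delta$.
Weak monotonicity with the leg $\ell''$ and Proposition \ref{close} give
$a_{k+1}\ge-C\delta$.
Hence there is $j\le k$ with $a_j-a_{j+1}\le C\delta$.

Choose sets $A\subset B_0$ and $B\subset B_i$ of $2^j$ legs each.
Using $\ell''$ again, we see that $\bar H(\ell'|\ell AB)$ and $\bar H(\ell|\ell'AB)$ are
at least $-C\delta$.
Therefore,
$$
\bar H(\ell\ell'|AB)\ge\tfrac12a_{j+1}-C\delta\ge\tfrac12a_j-C\delta.
$$

Put $\Pi=\frac12(\tau_{G_1}^T\tau_{G_1}+1/d)$.
By Proposition \ref{ring}(b), it satisfies the assumptions of Proposition \ref{key}.
By Propositions \ref{ring}(a) and \ref{close},
$$
\E\tr\rho^\omega\log\Pi\ge\log(|\tau|^2/2)-H(\ell\ell')\ge-C\delta.
$$
Apply Proposition \ref{key} to each $\rho^\omega$ with $\gamma=1/(2k)$, and average.
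We have $\gamma a_j\le C\delta$ and $\log\log D\le k\log2+\log\log d$.
So the average of the right-hand sides is at least $-k\log2-C\delta$.
By (\ref{pin}), Lemma \ref{decomp} and Jensen's inequality,
$$
(2\Lambda\eps^2)^{1/(2k)}+16\cdot4^{-k}\sqrt{\log d}\ge2^{-k}\exp(-C\delta).
$$
Now take $k=\lceil C_1\delta\rceil$ with a sufficiently large absolute constant $C_1$.
Then the second term on the left is at most half of the right-hand side.
It follows that $2\Lambda\eps^2\ge\exp(-C\delta^2)$.
Since $\delta=L^{20}\log\log d$, the theorem is proved.
\end{proof}

\section{Large fibers and roundings}

Theorem \ref{eigen} and Proposition \ref{balance} give a fiber of at least half the
dimension.
We now estimate its codimension, using the pairing from Proposition \ref{hidden}.

We need the Euclidean pricing theorem, in the form given in \cite[Theorem 2]{Raz}.
It assigns a {\em price} to every nonzero tensor whose indices are placed at points
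of the plane.
The price has the following properties.
\begin{itemize}
\item It is additive under tensor products.
\item It does not increase when a linear map is applied to the indices at one point.
\item The identity matrix of size $k$, with its two indices at distinct points $u$ and
$v$, has price $|u-v|\log_2k$.
\item The price of a sum of two tensors with the same placement exceeds the larger of
their prices by at most half the perimeter of the convex hull of the points.
\end{itemize}
The proof of the next lemma follows the wire construction of \cite[Lemma 5.2]{Raz}.

\begin{lemma}
\label{price}
Suppose that there is a normed pairing $g$ of size $[r,s,n]$ with $2\le r\le s$.
Let $a,b,c$ be the binary logarithms of $r,s,n$.
Then $\sqrt{a^2+b^2}\le c+3\sqrt b$.
\end{lemma}

\begin{proof}
Polarization gives
$$
\<g(x,y),g(x',y')\>+\<g(x,y'),g(x',y)\>=2\<x,x'\>\<y,y'\>.
$$
Place $x,x'$ at $\pm e_1$ and $y,y'$ at $\pm e_2$.
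The right-hand side has price $2a+2b$.
Put $v=t(a,b)/\sqrt{a^2+b^2}$, where $t=b^{-1/2}$.
Join $v$ to $e_1$, $e_2$ and $-v$ by identity matrices of sizes $r$, $s$ and $n$.
Join $-v$ to $-e_1$ and $-e_2$ by identity matrices of sizes $r$ and $s$.
Applying $g$ at $\pm v$ produces the first term on the left.
The second term is obtained in the same way after a reflection.
Hence
$$
a+b\le a|e_1-v|+b|e_2-v|+ct+\sqrt2.
$$
Since $|e_i-v|\le1-v_i+t^2/2$, we get $t(\sqrt{a^2+b^2}-c)\le bt^2+\sqrt2\le3$.
\end{proof}

The next lemma uses the Fourier argument for approximate representations from
\cite{MR}.

\begin{lemma}
\label{cliff}
Suppose that there is a normed pairing of size $[r,s,s+h]$ with $s\ge24hr^2$.
Then $r\le2\log_2s+6$.
\end{lemma}

\begin{proof}
The pairing is given by matrices $A_1,\dots,A_r$ with
$A_i^TA_j+A_j^TA_i=2\delta_{ij}$.
For $i<r$, the matrices $B_i=A_r^TA_i$ are skew-symmetric, and $B_i^TB_j-A_i^TA_j$ has
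rank at most $h$.
So all but at most $h$ eigenvalues of the Hermitian matrix $\sqrt{-1}B_i$ equal $\pm1$.
Replace the other eigenvalues by 1.
We obtain unitary involutions $u_i$ such that $u_iu_j+u_ju_i$ has rank at most $6h$
for $i\ne j$.

Consider the group of order $2^r$ generated by a central element $-1$ and
anticommuting involutions $e_1,\dots,e_{r-1}$.
Put $\pi(\pm e_{i_1}\cdots e_{i_l})=\pm u_{i_1}\cdots u_{i_l}$ for increasing indices.
The unitary matrix $\pi(g)\pi(g')\pi(gg')^*$ differs from 1 in rank at most $6hr^2$.
So the real part of its trace is at least $s/2$.

For an irreducible unitary representation $\chi$, put
$\hat\pi(\chi)=\E_g\,\pi(g)\otimes\chi(g)$.
This vanishes unless $\chi(-1)=-1$, and then $\chi$ has dimension
$D=2^{\lfloor(r-1)/2\rfloor}$.
The orthogonality relations give $D\sum_\chi\|\hat\pi(\chi)\|_2^2=s$ and
$$
\frac s2\le|\E\tr\pi(g)\pi(g')\pi(gg')^*|=
\Big|D\sum_\chi\tr\hat\pi(\chi)^2\hat\pi(\chi)^*\Big|\le s\sqrt{s/D}.
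$$
Thus $D\le4s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{eigen} and Proposition \ref{balance}, some $K_e$ has dimension
$s\ge(m+1)/2$.
Put $r=m+1-s$.
We may assume that $r\ge2$.
Proposition \ref{hidden} gives a normed pairing of size $[r,s,n]$.
In the notation of Lemma \ref{price}, we have $c\le b+\sqrt b$ for large $m$.
Hence $a^2\le(b+4\sqrt b)^2-b^2\le25b^{3/2}$, which is the first bound.

If $n\le m+\sqrt m$, then $h=n-s\le\sqrt m+r$.
By the first bound, $24hr^2\le s$ for large $m$.
So Lemma \ref{cliff} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
We may assume that the differential of $\Phi$ is the identity.
By \cite[Proposition 2.7 and Corollary 3.3]{T}, $\Phi$ is equivalent to a rounding
$(x+B(x))/(1+q(x))$.
Here $B$ and $q$ are homogeneous quadratic, and
\begin{equation}
\label{jet}
\<B(x),x\>=0,\qquad |B(x)|^2=q(x)|x|^2.
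\end{equation}
Put $F=tx+B(x)$ and $Q=t^2+q(x)$.
Then $|F|^2=|x|^2Q$.
So $(2F,|x|^2-Q)$ is a quadratic map $S^m\to S^m$, where the source is the unit sphere
of the form $|x|^2+Q$.

Identify the target with $\R^m\cup\{\infty\}$ by stereographic projection.
The fiber over 0 spans the $t$-axis.
The fiber over any other point $a/|a|^2$ (over $\infty$, if $a=0$) spans the kernel of
the nonnegative form
$$
Q_a=Q-2\<F,a\>+|a|^2|x|^2.
$$
By Theorem \ref{main}, some $Q_a$ has rank at most $2\log_2m+6$.
The M\"obius transformation
$z\mapsto(z-|z|^2a)/(1-2\<z,a\>+|a|^2|z|^2)$ turns $F/Q$ into $(F-|x|^2a)/Q_a$.
Take $t-\<a,x\>$ as the new coordinate $t$.
This projective transformation preserves every line through 0, so it replaces the
rounding by an equivalent one.
The numerator and the denominator again take the form $tx+B(x)$ and $t^2+q(x)$,
and (\ref{jet}) holds.
But now $q$ has rank $k\le2\log_2m+5$.

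Write $x=u+y$, where $y\in\ker q$ and $u\perp\ker q$.
By (\ref{jet}), $B(y)=0$.
Using the polarization of $B$, put $\Gamma(x)(u'+y')=B(u,u')+2B(u,y')$.
Then $B(x)=\Gamma(x)x$.
Fix $x$, and let $J$ and $J'$ be the components of $\Gamma(x)|_{\ker q}$ in $\ker q$ and
in its orthogonal complement.
The terms of (\ref{jet}) that are quadratic in $y$ show that $J$ is skew-symmetric and
that $J'^TJ'=q(x)+J^2$.
Hence $\ker J'$ is invariant under $J$, and $\Gamma(x)^2=-q(x)$ on $\ker J'$.
This subspace has codimension at most $2k$ in $\R^m$.
\end{proof}

\end{document}
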